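\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Half-flux quantization and a logarithmic pairing singularity\\
in a Hubbard ring with correlated hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a generalized Hubbard ring in which the hopping $t_{AB}$ that changes the number of doubly occupied sites is small but not zero. In the region where mobile electrons and $\eta$-pairing coexist at $t_{AB}=0$, we prove that the energy per site is lowered by an amount of order $t_{AB}^2\ln(1/|t_{AB}|)$. The energy has a unique minimum as a function of the flux. Half a flux quantum away, it exceeds this minimum by a fraction of the natural scale $1/L$ that vanishes with $t_{AB}$, even if the length $L$ is sent to infinity first. Away from half filling, the state selected as $t_{AB}\to0$ has pseudospin fluctuations too large for a Luttinger liquid. This contradicts the conjectured product of a Fermi sea and two Heisenberg ground states.
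\end{abstract}
\maketitle

A central difficulty in the theory of correlated electrons is to decide which properties of a solvable model survive a perturbation. The question is especially delicate for superconductivity. Off-diagonal long-range order can often be built into exact eigenstates by $\eta$-pairing \cite{yang}, but the physical test is the response to a flux $\Phi$ threading a ring of $L$ sites. The curvature of the ground-state (GS) energy $E(\Phi)$ gives the Drude weight $D_c=(L/2)\,\partial^2E/\partial\Phi^2$ \cite{kohn}. Two equally deep minima a distance $\pi$ apart signal anomalous flux quantization (AFQ) \cite{bye}. In one dimension these features are of order $1/L$, so they must be controlled in the presence of a perturbation of order $L$.

The Hubbard model with correlated hopping,
\begin{align}
H={}&U\sum_i n_{i\uparrow}n_{i\downarrow}+\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\bar\sigma}c_{j\bar\sigma}+{\rm h.c.})\{t_{AA}(1-n_{i\sigma})(1-n_{j\sigma})\nonumber\\
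&+t_{BB}\,n_{i\sigma}n_{j\sigma}+t_{AB}[n_{i\sigma}(1-n_{j\sigma})+n_{j\sigma}(1-n_{i\sigma})]\},\label{H}
\end{align}
shows this difficulty clearly. The chain is solvable for $|t_{AA}|=|t_{BB}|=t$ and $t_{AB}=0$ \cite{aa,boer}. The singly occupied sites then move as spinless fermions, and the GS is exponentially degenerate. At electron density $n$, empty, singly and doubly occupied sites coexist, and $\eta$-pairing states are among the ground states, when
\begin{equation}
|U|<4t,\qquad p\equiv\frac{|1-n|}{1-n_f}<1,\qquad\text{where}\quad n_f=\frac{k_F}{\pi},\quad\cos k_F=-\frac{U}{4t}.\label{win}
\end{equation}
Arrachea, Aligia and Gagliano \cite{aag} extended the solution to arbitrary flux and found no AFQ. For small $t_{AB}\ne0$ they observed AFQ numerically in short rings. They also conjectured that the GS tends, as $t_{AB}\to0$, to the product of a Fermi sea and two Heisenberg ground states, one for spin and one for pseudospin. A product of this type has since been used for photodoped Mott insulators \cite{mura}. Later studies of (\ref{H}) rely on weak-coupling bosonization and on numerics \cite{jk,trip,top}, and Ref.~\cite{trip} stresses that the degeneracy and finite-size effects obstruct the analysis of small $t_{AB}$. Recent exact transport results concern the sector without double occupancy \cite{liu}. We know of no controlled result for long rings with small $t_{AB}\neq0$ in the region (\ref{win}).

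In this Letter we prove three such results. The degeneracy is lifted at order $t_{AB}^2\ln(t/|t_{AB}|)$, with explicit bounds on the coefficient [Eq.~(\ref{log})]. The energies at fluxes $0$ and $\pi$ differ by much less than $t/L$ in arbitrarily long rings [Eq.~(\ref{afq})]. For $n\neq1$, the state selected as $t_{AB}\to0$ violates the linear bound on the structure factor obeyed by the conjectured one [Eq.~(\ref{K})]. We do not obtain a lower bound on the barrier between the two fluxes. Unless stated otherwise (\ref{win}) is assumed, and $C,c$ denote positive constants that depend only on $U/t$ and $n$.

We take $t_{AA}=t_{BB}=-t$ and $t_{AB}=-g$, with $g\ge0$. The sign of $t_{AB}$ can be reversed by $(-1)^{N_d}$, where $N_d$ counts the doubly occupied sites. Both $L$ and the number of electrons $N$ are even, $N_\uparrow=N_\downarrow$, and electrons of spin $\sigma$ see a twist $\Phi_\sigma$. Order the creation operators first by spin and then by site. Every off-diagonal element of $H$ is then $-t$ or $-g$, apart from a factor $e^{\pm i(\Phi_\sigma-\Phi_0)}$ on the bond $(L,1)$, where $\Phi_0=\pi(N/2-1)$. The elements $-t$ exchange a singly occupied site with an adjacent empty ($e$) or doubly occupied ($d$) one, and we call them hops. The elements $-g$ connect $\uparrow\downarrow$ and $\downarrow\uparrow$ with $ed$ and $de$ on a bond, and we call them conversions. Interchanging $e$ and $d$ if necessary, we assume $M=L-N\ge0$.

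As in Refs.~\cite{os,aag}, a configuration is specified by the set $x$ of its $N_f$ singly occupied sites and by two words with letters $\pm1$, read from site 1. The word $s$ lists the spins. The word $b$ lists the pseudospins of the other $N_b=L-N_f$ sites, with $+1$ for $e$ and $-1$ for $d$. The letters of $s$ and $b$ add up to $0$ and $M$, and both lengths are even. Let $T$ move the last letter of a word to the front, and let $Q$ append the pair $u=|{+-}\rangle+|{-+}\rangle$, so that $Q^\dagger Q=2$. With the present signs $u$ is a singlet \cite{note}.

At $\Phi_\sigma=\Phi_0$ we write $H=H_0-gV$. A hop leaves the words unchanged, except on the bond $(L,1)$, where it rotates them by one step in opposite directions. A conversion inserts $u$ into one word and contracts two adjacent letters of the other with $u$. Up to rotations it acts as $Q\otimes Q^\dagger$ or its adjoint \cite{anyon}.

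For $g>0$ all configurations are connected, and the standard Perron-Frobenius argument \cite{lm} applies. The GS $\Psi$ at $\Phi_0$ is unique and positive. It overlaps a state with $s=u\otimes\dots\otimes u$ and $b=u\otimes\dots\otimes u\otimes|{+\dots+}\rangle$, so it has spin zero and the minimal pseudospin $M/2$. Thus it is not an $\eta$-pairing state. Moreover, $E(\Phi)>E(\Phi_0)$ for any other flux $\Phi_\uparrow=\Phi_\downarrow=\Phi$ modulo $2\pi$. Equality would require all phases to be removable by a gauge transformation, whereas advancing each up electron to the place of the next gives a closed path with phase $e^{i(\Phi-\Phi_0)}$.

Our idea is to compare $H$, from both sides, with a chain of hard-core bosons $a_i$ that describes $x$ alone,
\begin{equation}
K(\Delta)=\frac U2(N-N_f)-\sum_i\left(t\,a_i^\dagger a_{i+1}+\Delta\,a_i^\dagger a_{i+1}^\dagger+{\rm h.c.}\right),\label{XY}
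\end{equation}
with $N_f=\sum_ia_i^\dagger a_i$ even. This is the XY chain \cite{lsm}, equivalent to antiperiodic fermions with $\epsilon_k=-2t\cos k-U/2$. Its GS is a BCS state, with a density that we call $n_\Delta$. Its energy per site tends to
\begin{align}
F(\Delta)&=\frac{U(2n-1)}4-\frac1{2\pi}\int_0^\pi dk\,\sqrt{\epsilon_k^2+4\Delta^2\sin^2k}\nonumber\\
&=F(0)-\frac{\sin k_F}{\pi t}\,\Delta^2\ln\frac t\Delta+O(\Delta^2/t).\label{F}
\end{align}
Given any normalized state $\Psi'$, let $\phi(x)$ be the norm of its component with fixed $x$. A hop acts on the words with norm 1 and a conversion with norm 2. The Schwarz inequality therefore gives, for arbitrary twists,
\begin{equation}
\langle\Psi'|H|\Psi'\rangle\ge\langle\phi|K(2g)|\phi\rangle .\label{low}
\end{equation}

For the opposite bound we need states of the words into which a singlet can be inserted with an amplitude of order one. Let $P_m$ project on the rotation-invariant states of words of length $m$, and put $A_m=P_{m+2}QP_m$. Following the letters one by one, we find
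\begin{equation}
Q^\dagger T^{\pm1}Q=T^{\pm1},\qquad Q^\dagger T^rQ=T^rQ\,T^{2-r}Q^\dagger T^{r-2}\quad(2\le r\le m).\label{rel}
\end{equation}
In the first relation one inserted letter is contracted. In the second neither is, so the contraction can be done first. We insert these relations in $(m+2)A_m^\dagger A_m=\sum_{r=0}^{m+1}P_mQ^\dagger T^rQP_m$. The terms $r=0,1,m+1$ give $4P_m$. On words of length $m-2$, $\sum_{r=2}^mT^{2-r}=(m-2)P_{m-2}+1$. Hence, for $m\ge2$,
\begin{align}
(m+2)A_m^\dagger A_m&=4P_m+(m-2)A_{m-2}A_{m-2}^\dagger+P_mQQ^\dagger P_m\nonumber\\
&\ge4P_m+(m-1)A_{m-2}A_{m-2}^\dagger .\label{alg}
\end{align}
Relations of this kind between raising and lowering operators are familiar in combinatorics \cite{stan}.

We start from $\psi^M_M=|{+\dots+}\rangle$ and define $\psi^M_{m+2}=A_m\psi^M_m/\kappa_m$, with $\kappa_m=\|A_m\psi_m^M\|$. By rotation invariance, $\kappa_m$ is the amplitude for going from $\psi_m^M$ to $\psi^M_{m+2}$ by inserting $u$ at {\em any} position. Since $\|A_{m-2}^\dagger\psi^M_m\|\ge\kappa_{m-2}$, Eq.~(\ref{alg}) implies
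\[
\frac43-\kappa_m^2\le\frac{m-1}{m+2}\left(\frac43-\kappa_{m-2}^2\right).
\]
Using $(m-1)/(m+2)\le[(m+2)/(m+4)]^{3/2}$ and iterating, we obtain
\begin{equation}
\kappa_m^2\ge\frac43\left[1-\left(\frac{M+4}{m+4}\right)^{3/2}\right].\label{kap}
\end{equation}

Consider now the trial states
\begin{equation}
\sum_x\phi(x)\,|x\rangle\otimes\psi^0_{N_f}\otimes\psi^M_{L-N_f}.\label{trial}
\end{equation}
On them $H_0$ acts as $K(0)$. For large $L$, each conversion has an amplitude of at least $g\gamma(M/N_b)-o(1)$, where $\gamma(p)=\frac43(1-p^{3/2})^{1/2}$. We choose for $\phi$ the positive GS of $K(\Delta)$, restricted to $|N_f-Ln_\Delta|\le L^{2/3}$. In a BCS state $N_f/2$ is a sum of independent Bernoulli variables, so the discarded weight is smaller than any power of $1/L$. Together with (\ref{low}), this shows that the GS energy per site ${\cal E}(g)$ of the infinite chain obeys
\[
F(2g)\le{\cal E}(g)\le F(\Delta)\qquad\text{whenever}\quad\Delta\le g\,\gamma\!\left(\frac{1-n}{1-n_\Delta}\right).
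\]
At half filling this reads $F(2g)\le{\cal E}(g)\le F(4g/3)$, for all $g$ and $U$. In the whole region (\ref{win}) we have ${\cal E}(0)=F(0)$, and $n_\Delta\to n_f$ as $\Delta\to0$. Equation (\ref{F}) then gives, as $g\to0$,
\begin{equation}
\frac{16}9\,(1-p^{3/2})-o(1)\;\le\;\frac{\pi t}{\sin k_F}\,\frac{{\cal E}(0)-{\cal E}(g)}{g^2\ln(t/g)}\;\le\;4+o(1).\label{log}
\end{equation}
Thus no exchange Hamiltonian with bounded couplings of order $g^2/t$ can describe the lifting of the degeneracy. The spinless fermions pair, and the two words supply and absorb the singlets. In the Mott insulator ($n=1$, $U>4t$) $F$ is analytic in $\Delta^2$, and the same bounds give an ordinary $g^2$ law.

The singularity is also present for $t_{BB}=-t_{AA}$. On an open chain, multiply each configuration by $-1$ for every pair formed by a $d$ and a singly occupied site to its left. This restores the signs of the hops and leaves a factor $(-1)^j$ on a conversion that has $j$ spins to its left. The bound (\ref{low}) is unaffected. In (\ref{trial}) we replace $\psi_m^0$ by the normalized vector $[1+(-1)^{m/2}T]u^{\otimes m/2}$. Inserting $u$ between dimers has amplitude $\sqrt2$, inserting it inside a dimer has amplitude $1/\sqrt2$, and the cross terms are exponentially small in $m$. The net amplitude is $(-1)^j/\sqrt8$, so (\ref{log}) holds with $1/6$ in place of $16/9$.

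We return to $t_{AA}=t_{BB}$ and examine the dependence on the flux. The twists $(\Phi_0+\pi,\Phi_0+\pi)$ and $(\Phi_0+\pi,\Phi_0-\pi)$ coincide, so half a flux quantum can be treated as a twist of the spins. The usual slow rotation \cite{lsm} costs an energy of order $t/L$. We shall correct it so that it hardly affects the hops. This requires three properties of $\Psi$, valid for small $g$ and $L\ge L_0(g)$. We write $\sigma_i=n_{i\uparrow}-n_{i\downarrow}$ and $\nu_i=\sigma_i^2$, and denote their sums over a set of sites $J$ by $\sigma_J$ and $\nu_J$.

First, conversions are rare. Using $\Psi$ as a trial state at coupling $2g$, we find
\begin{equation}
\frac{g\langle V\rangle}L\le F(0)-F(4g)+o(1)\le w,\qquad w\equiv C\,\frac{g^2}t\ln\frac tg .\label{w}
\end{equation}
In particular $\langle H_0\rangle/L\le F(0)+2w$.

Second, the density of singly occupied sites is nearly uniform. The part of $K(0)$ inside an interval $J$ of $\ell$ sites is at least $\ell F_0(\nu_J/\ell)-Ct$, where
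\[
F_0(\rho)=\frac U2(n-\rho)-\frac{2t}\pi\sin\pi\rho\;\ge\;F(0)+ct(\rho-n_f)^2 .
\]
We average over the position of $J$ and apply (\ref{low}) to $H_0$. This gives
\begin{equation}
\frac1L\sum_J\left\langle(\nu_J/\ell-n_f)^2\right\rangle\le C\left(\frac1\ell+\frac wt\right).\label{dens}
\end{equation}

Third, the spin of an interval is small. Consider the states with fixed $x$ and $b$ in which the spins, placed on a circle, are joined by non-crossing singlets $u$. Their linear combinations with nonnegative coefficients form a closed cone. Rotations and insertions preserve this cone. So do contractions, which either remove a singlet with a factor 2 or join two singlets into one. The operator $O$ that performs the hops, or the conversions, on one bond therefore preserves it as well. Since $\Psi$ is obtained by applying powers of ${\rm const}-H$ to any element of the cone, both $\Psi$ and $O\Psi$ belong to it.

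The overlap of two singlet patterns is evaluated with the loop rules \cite{loop}. Draw one pattern inside the circle and the other outside. They form simple closed curves, along which the spins alternate. Each curve has two equally weighted spin states, independently of the others, and the spin at a crossing is fixed by the direction in which the curve crosses the circle. By the Jordan curve theorem these directions alternate along the circle. Each curve thus contributes $0$ or $\pm1$ to $\sigma_J$ for an interval $J$, and at most $|J|$ curves contribute. Summing over the patterns,
\begin{equation}
\langle\Psi|O\,\sigma_J^2|\Psi\rangle\le|J|\,\langle\Psi|O|\Psi\rangle .\label{spin}
\end{equation}

We now spread the twists $(\Phi_0+\alpha,\Phi_0-\alpha)$ uniformly over the ring. A move $\omega\to\omega'$ between configurations acquires a phase $e^{i\alpha\delta/L}$, where $\delta=\pm1$ is the spin of the moving electron times its displacement. As a trial state we take $e^{i\alpha G/L}\Psi$, with
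\[
G=\sum_{i\ne j}h(j-i)\,\sigma_i\nu_j,\qquad h(r)=\frac{{\rm sgn}(r)\max(\ell+1-|r|,0)}{2\ell n_f},
\]
where $j-i$ is measured around the ring and $\ell\ll L$. Since $\Psi$ is positive, the energy increases by at most
\begin{equation}
\frac{\alpha^2}{2L^2}\sum_{\omega,\omega'}|H_{\omega'\omega}|\,\Psi(\omega')\Psi(\omega)\,Y^2,\qquad Y=\delta-G(\omega')+G(\omega),\label{cost}
\end{equation}
the sum running over all moves. Let $I$ consist of the $\ell$ sites on each side of the bond $(i,i+1)$. If a spin $\sigma$ hops from $i$ to $i+1$,
\[
Y=\sigma\left(1-\frac{\nu_I}{2\ell n_f}\right)+\frac{\sigma_I}{2\ell n_f}.
\]
For hops $O$ has norm 1 and commutes with $\nu_I$. By (\ref{dens}) and (\ref{spin}), they contribute at most $CL(t/\ell+w)$ to the sum in (\ref{cost}). If a conversion creates a spin $\sigma$ at $i$ and $-\sigma$ at $i+1$,
\[
Y=\delta-\frac{\sigma(2\ell-\nu_I)}{2\ell n_f}-\sum_{j\in I}[h(i-j)+h(i+1-j)]\,\sigma_j .
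\]
The first two terms are bounded. The coefficients in the third are monotonic on each side of the bond and at most $1/n_f$ in magnitude. That term is therefore a combination of variables $\sigma_J$ with $|J|\le\ell$, whose coefficients have magnitudes adding up to at most $2/n_f$. By (\ref{spin}), the triangle inequality and (\ref{w}), conversions contribute at most $CLw\ell$. Reversing a move only changes the sign of $Y$. Choosing $\ell\simeq(t/w)^{1/2}$, we arrive at
\begin{equation}
E(\Phi_0+\alpha,\Phi_0-\alpha)-E(\Phi_0)\le\frac{C\alpha^2}L\,g\ln^{1/2}\frac tg ,\label{stiff}
\end{equation}
and, for $\alpha=\pi$,
\begin{equation}
0<E(\Phi_0+\pi)-E(\Phi_0)\le\frac CL\,g\ln^{1/2}\frac tg\qquad[L\ge L_0(g)].\label{afq}
\end{equation}
The period of $E(\Phi)$ is thus exactly $2\pi$, but the degeneracy required by AFQ holds up to a vanishing fraction of $t/L$. This cannot be obtained from continuity in $g$ at fixed $L$, because $L$ is here arbitrarily large.

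Equation (\ref{stiff}) also bounds the spin stiffness by $Cg\ln^{1/2}(t/g)$. At half filling, interchanging the letters $\uparrow,\downarrow$ with $e,d$ reverses $U$ and turns a spin twist into a flux. The same bound then holds for $D_c$, and for $L[E(\Phi)-E(\Phi_0)]$ at every $\Phi$. The vanishing Drude weight of the gapless insulator found in Ref.~\cite{aag} is therefore recovered as $g\to0$ even after $L\to\infty$.

Which state does an infinitesimal $g$ select? We now let $g\to0$ at fixed $L$, as in the conjecture of Ref.~\cite{aag}, and assume $0<p<1$. We consider the infinitely many even $L$ for which $n_fL/2$ lies within $1/4$ of an integer. Then $|\epsilon_k|\ge ct/L$ for all allowed $k$. The ground states of $H_0$, of energy $E_0$, have a definite $N_f=\rho L$, and the other values of $N_f$ lie at least $ct/L$ higher. These ground states have the form $\phi_0(x)\chi(s,b)$, where $\phi_0$ is the Fermi sea and $\chi$ is invariant under the opposite rotations of the two words. The limit of $\Psi$ has $\chi\ge0$ and, by degenerate perturbation theory, maximizes
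\[
\Lambda=\langle VRV\rangle,\qquad R=(H_0-E_0)^{-1}.
\]
The distribution $\mu(b)=\sum_s\chi(s,b)^2$ is rotation invariant. We shall study its structure factor $S(q)=\langle|\sum_je^{iqj}b_j|^2\rangle/N_b$, for the allowed wave vectors $0<|q|\le\pi$.

For the chain (\ref{XY}), the second-order coefficient analogous to $\Lambda$ is
\[
\Lambda_0=\sum_k\frac{\sin^2k}{|\epsilon_k|}=\frac{\sin k_F}{\pi t}\,L\ln L+O(L/t).
\]
Take $\chi=\psi^0_{N_f}\otimes\psi^M_{N_b}$ as a trial vector, and keep only intermediate states of the form (\ref{trial}). Their span is invariant under $H_0$ and $R>0$ on the intermediate states, so
\begin{equation}
\Lambda\ge[\gamma(p)^2-o(1)]\,\Lambda_0 .\label{Lam}
\end{equation}

To see what this implies for the true $\chi$, write $R=\int_0^\infty d\tau\,e^{-\tau(H_0-E_0)}$ and expand in the hopping. Then $\Lambda$ is a sum over histories of $x$, each made of a conversion, a sequence of hops and an opposite conversion. The weights of the histories are positive and add up to $\Lambda_0$. Each is multiplied by $\langle\chi|B_s\otimes B_b|\chi\rangle\le4$, where $B_s$ and $B_b$ are products of one $Q$, one $Q^\dagger$ and rotations.

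Let $D_y$ contract the first two letters of $b$ with $u$ and reinsert $u$ after the next $y$ letters. By (\ref{rel}), $B_b$ equals some $D_y$ up to rotations on both sides, unless a newly inserted letter is contracted, in which case we set $y=0$. For $y\ne0$, the Schwarz inequality in $s$ and the invariance of $\mu$ give
\begin{equation}
\langle\chi|B_s\otimes B_b|\chi\rangle\le2X(y),\qquad X(y)=\langle\sqrt\mu|D_y|\sqrt\mu\rangle .\label{X}
\end{equation}
We call a history short if $\min(y,N_b-y)\le L^\theta$, with a small $\theta>0$. We show next that the short histories have a total weight of at most $[C\theta+o(1)]\Lambda_0$.

Let $W(r)$ be the weight of the histories whose conversions are $r$ bonds apart. Its Fourier transform is
\[
\hat W(q)=\sum_{k<k',\;k+k'=q}\frac{4\sin^2[(k-k')/2]}{|\epsilon_k|+|\epsilon_{k'}|},
\]
where $k$ and $k'$ are both empty or both occupied. Let $\delta_k$ be the distance from $k$ to the nearest Fermi point. If this point is the same for $k$ and $k'$, then $|k-k'|\le\delta_k+\delta_{k'}$ and the summand is at most $C/t$. Otherwise $|q|\le\delta_k+\delta_{k'}$ and it is at most $C/[t(\delta_k+|q|)]$. Hence $\hat W(q)\le(CL/t)\ln[8/(|q|+1/L)]$. The Fourier transform of $\max(1-|r|/2r_0,0)$ is bounded by $C\min(r_0,1/r_0q^2)$. Summing $W\ge0$ against this function gives
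\begin{equation}
\sum_{|r|\le r_0}W(r)\le\frac{CL}t\ln r_0\qquad(2\le r_0\le L/4).\label{W}
\end{equation}

To relate $y$ to $r$, we discard two classes of histories whose weight is smaller than any power of $1/L$. In the Fermi sea, the number of fermions on the first $i$ sites is a sum of independent Bernoulli variables \cite{hkpv}, with mean $\rho i$ and variance $O(\ln L)$. By Bernstein's inequality, it deviates by more than $L^\theta$ for some $i$ with probability at most $2Le^{-cL^\theta}$. Since $\|V\|^2\|R\|\le CL^3/t$, we may discard the histories that begin or end with such a deviation.

Next, let ${\cal J}$ be the net number of hops to the right. Weighting a history by $e^{\pm\beta{\cal J}/L}$ replaces $\epsilon_k$ by $\epsilon_{k\pm i\beta/L}$. The resulting operator is still diagonal in plane waves, and the real parts of its eigenvalues shift by at most $2t\beta^2/L$. For a small fixed $\beta$ this is less than half the gap. The weighted sums are then at most $CL^3/t$, and we may discard the histories with $|{\cal J}|>L^{1+\theta}$.

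In the remaining histories, particle conservation shows that the net flows through any two bonds differ by $O(L^\theta)$. These flows add up to ${\cal J}$, so the flow through $(L,1)$, which is the net rotation of $b$, is $O(L^\theta)$. A conversion at site $i$ acts at position $(1-\rho)i+O(L^\theta)$ of $b$. Therefore $y=\pm(1-\rho)r+O(L^\theta)$ modulo $N_b=(1-\rho)L$. Short histories have $|r|\le CL^\theta$, and (\ref{W}) gives the announced bound on their weight.

We fix $\theta$ so small that the short histories contribute at most $[\gamma(p)^2/2+o(1)]\Lambda_0$ to $\Lambda$. For large $L$, Eqs.~(\ref{Lam}) and (\ref{X}) then imply
\begin{equation}
X(y)\ge\gamma(p)^2/5\qquad\text{for some } y \text{ with }\quad L^\theta<y<N_b-L^\theta .\label{lro}
\end{equation}
In the selected state, a singlet can thus be carried over a diverging distance with a finite amplitude.

Carrying a singlet displaces the polarized background, and this forces large fluctuations. The argument adapts the uncertainty inequality of Pitaevskii and Stringari \cite{ps}. Let ${\cal K}=\max_qS(q)/|q|$, $\bar p=M/N_b$ and $r_0=\lfloor L^\theta/2\rfloor$. With the positions $j$ taken around the ring, define
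\[
Z=\sum_jf_j(b_j-\bar p),\qquad f_j=\max\left[1-\frac{\ln(|j-3/2|+1/2)}{\ln r_0},\,0\right].
\]
The profile $f$ is a sum of indicator functions of concentric intervals of length $2r$, with coefficients $\ln(1+1/r)/\ln r_0$ for $1\le r<r_0$. Summation by parts gives $|\hat f(q)|\le C\min(r_0,1/|q|)/\ln r_0$. Consequently
\[
\langle Z^2\rangle=\frac1{N_b}\sum_{q\ne0}|\hat f(q)|^2S(q)\le\frac{C{\cal K}}{\ln r_0}.
\]
The operator $D_y$ removes two opposite letters at positions where $f=1$, shifts the next $y$ letters by two places, and inserts a pair where $f=0$. For every matrix element $b\to b'$ we therefore have
\[
Z(b')-Z(b)=2\bar p+Z_1(b),\qquad Z_1=\sum_{j=3}^{y+2}(f_{j-2}-f_j)(b_j-\bar p).
\]
Since $S(q)\le\pi{\cal K}$, we also have $\langle Z_1^2\rangle\le C{\cal K}/\ln^2r_0$. We multiply the last identity by $D_y(b',b)\sqrt{\mu(b')\mu(b)}$, sum over $b$ and $b'$, and use $\|D_y\|\le2$. The result is
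\[
2\bar p\,X(y)\le4\langle Z^2\rangle^{1/2}+2\langle Z_1^2\rangle^{1/2}\le C\left({\cal K}/\ln r_0\right)^{1/2}.
\]
With (\ref{lro}) and $\bar p\to p>0$, we conclude that
\begin{equation}
\max_{q\neq0}\frac{S(q)}{|q|}\ge c\ln L .\label{K}
\end{equation}

In a Luttinger liquid $S(q)/|q|$ stays bounded, and its limit at small $q$ is proportional to the Luttinger parameter. According to the Bethe-ansatz theory \cite{hal}, which we use only for this comparison, the magnetized Heisenberg chain is such a liquid. The product conjectured in Ref.~\cite{aag} is therefore not the $g\to0$ limit of the GS of long doped rings. The discrepancy grows only logarithmically, so it need not be visible for the sizes $L\le12$ tested there. A large Luttinger parameter favors pairing, which suggests that the true state is more strongly superconducting than the conjectured one. We have not proved a statement about the pair correlation function itself.

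In summary, we have obtained rigorous results for the correlated-hopping ring beyond its solvable point. Any $t_{AB}\ne0$ removes the $\eta$-pairing states from the GS, with an energy gain per site of order $t_{AB}^2\ln(t/|t_{AB}|)$. The energies at fluxes $0$ and $\pi$ remain nearly degenerate on the scale $t/L$ in arbitrarily long rings. Away from half filling, the selected state has pseudospin fluctuations that the three-factor Heisenberg wave function does not describe. The exact coefficient in (\ref{log}) remains open. So does a lower bound of order $t/L$ on the barrier between the two fluxes for $n\ne1$, which would establish that they are separate wells.

\begin{thebibliography}{99}
\bibitem{note} In this basis the spin raising operator flips the $j$th letter of $s$ with a sign $(-1)^j$, up to an overall constant. The pseudospin operator $\sum_i(-1)^ic_{i\downarrow}c_{i\uparrow}$ acts on $b$ in the same way. Both commute with $H$ at $\Phi_\sigma=\Phi_0$ when $t_{AA}=t_{BB}$ and $L$ is even.
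\end{thebibliography}

\end{document}
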